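\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Optimal bound on the transparency window of an atom with an interacting Rydberg level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electromagnetically induced transparency (EIT) in a $\Lambda$ atom whose upper Rydberg level interacts with any number of other driven atoms. The EIT center is the only stationary transparent point, and a whole window around it is protected. For equal branching ratios, an atom at Raman detuning $\delta$ scatters on average at most $4|\delta|/(\pi+2)$ photons per unit time, whatever the interactions, the laser powers and the control applied to the other atoms. The constant is optimal: a single monitored control atom attains it as $\delta\to0$. For a weak probe we factorize the spectrum exactly and obtain interaction-independent sum rules. The bottom of the window can be narrowed but never widened. It narrows resonantly for two atoms, and exponentially in the number of independent blockading atoms.
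\end{abstract}

\maketitle

The van der Waals (vdW) interaction between Rydberg atoms underlies neutral-atom quantum gates \cite{Saffman} and, combined with EIT \cite{FIM}, optical nonlinearities at the level of single photons \cite{Pritchard,Peyronel}. These nonlinearities use a ladder of levels. The dark state then has a Rydberg component, and the interaction spoils it \cite{Schempp}. Conditional transparency \cite{Muller}, nonlocal response \cite{Li} and metastable many-body dynamics \cite{Macieszczak} have been analyzed on this basis.

Wu \emph{et al.} \cite{Wu} proposed instead to make the Rydberg level the upper state of an effective $\Lambda$ system. For one weakly probed atom next to one driven control atom, they located eight absorption lines from the dressed energies and found numerically that the EIT center does not move. The existence of this zero follows from the usual dark state \cite{Arimondo}, but it says nothing about the width of the window, which could close as the interactions or the atom number grow. Scattering from destabilized dark states has been computed for single atoms \cite{Berkeland}, and $\Lambda$-type EIT has been studied with particular reservoirs \cite{Tidstrom,Mogilevtsev}. We know of no earlier bound on the window that is uniform in the interactions and the atom number.

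Here we derive such a bound and show that it is optimal. Let $\lambda_p$ and $\lambda_c$ be the probe and coupling strengths, and let the Rydberg level decay at total rate $\Gamma$, equally into both ground states as in Ref.~\cite{Wu}. We prove that the long-time average $\bar P$ of the Rydberg population obeys
\begin{equation}
\Gamma\bar P\le\frac{8}{\pi+2}\,\frac{\lambda_p\lambda_c}{\lambda_p^2+\lambda_c^2}\,|\delta|\le\frac{4|\delta|}{\pi+2}.
\label{main}
\end{equation}
This holds for each probed atom of an arbitrary array, at any probe strength. For every $\lambda_p$, $\lambda_c$ and $\Gamma$, the first inequality can be saturated as $\delta\to0$. We then determine the shape of the spectrum beneath this envelope.

The probed atom is described by the effective Raman model of Ref.~\cite{Wu} ($\hbar=1$),
\begin{equation*}
\mathcal H_1=\delta|g_p\rangle\langle g_p|+\Delta n+\sum_{k=p,c}\lambda_k(|r\rangle\langle g_k|+\mathrm{H.c.}),
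\end{equation*}
with $n=|r\rangle\langle r|$ and $\lambda_k>0$. In the notation of that work, $\delta=\varepsilon_p-\varepsilon_c$ and $\Delta=-\varepsilon_c$, so Stark shifts are included. All other atoms form the \emph{surroundings}, a system of arbitrary finite dimension. The total state obeys
\begin{align}
\dot\rho={}&-i[\mathcal H_1+\mathcal H_S+n\hat V,\rho]\nonumber\\
&+\sum_{k=p,c}\Gamma_k\mathcal D[|g_k\rangle\langle r|]\rho+\sum_\mu\mathcal D[L_\mu]\rho,
\label{me}
\end{align}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $\Gamma_k>0$, $\Gamma=\Gamma_p+\Gamma_c$ and $L_\mu=L_\mu^{(0)}+nL_\mu^{(1)}$. The operators $\mathcal H_S$, $\hat V$ and $L_\mu^{(0,1)}$ act on the surroundings and are otherwise arbitrary. For a vdW array, $\hat V=\sum_jV_jn_j$, with $n_j$ the Rydberg projector of atom $j$. The other atoms may interact with each other and may themselves be probed. In parts (b) and (c) we also allow instantaneous measurements on the surroundings, and let the operators depend on time, on the measurement outcomes and on the past jumps $L_\mu$. Feedback on the fluorescence of the probed atom is excluded. We write $P=\langle n\rangle$, and $\bar P$ denotes the upper limit of its time average.

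Put $\Lambda=(\lambda_p^2+\lambda_c^2)^{1/2}$ and $\tan\theta=\lambda_p/\lambda_c$. The dark and bright states are $|D\rangle=\cos\theta|g_p\rangle-\sin\theta|g_c\rangle$ and $|B\rangle=\sin\theta|g_p\rangle+\cos\theta|g_c\rangle$. The lasers couple only $|B\rangle$ to $|r\rangle$, with strength $\Lambda$. The projector $Q=1-|D\rangle\langle D|$ commutes with every $L_\mu$ and with the whole Hamiltonian except the term
\begin{equation*}
\nu(|D\rangle\langle B|+\mathrm{H.c.}),\qquad \nu=\delta\sin\theta\cos\theta .
\end{equation*}
With $\Gamma_D=\Gamma_p\cos^2\theta+\Gamma_c\sin^2\theta$, we therefore have the balance
\begin{equation}
\frac{d\langle Q\rangle}{dt}=u-\Gamma_DP,\qquad u=-2\nu\,\im\big\langle|D\rangle\langle B|\big\rangle .
\label{balance}
\end{equation}
The Cauchy--Schwarz inequality bounds the flux $u$ out of the dark state by
\begin{equation}
|u|\le2|\nu|\sqrt{\langle Q\rangle(1-\langle Q\rangle)},
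\label{MT}
\end{equation}
which is a relation of Mandelstam--Tamm type \cite{MT}.

(a) The transparency point. We begin with time-independent operators and use a standard dark-state argument \cite{Kraus}. Suppose that a stationary state has $P=0$, so that $n\rho=0$. Multiplying Eq.~(\ref{me}) from the left by $\langle r|$ leaves only $\Lambda\langle B|\rho=0$. Hence $\rho=|D\rangle\langle D|\otimes\sigma$ for some state $\sigma$, and the $(B,D)$ element of Eq.~(\ref{me}) becomes $\nu\sigma=0$. Thus every stationary state has $P>0$ when $\delta\ne0$.

If $\nu=0$, Eq.~(\ref{balance}) gives $P=0$ in every stationary state, so all of them have the product form above. Moreover, $\langle Q\rangle$ is nonincreasing, and the time average of $\rho$ converges to a stationary state. It follows that $\langle Q\rangle\to0$ from any initial state. The EIT center is therefore the only transparent point, and there the atom is always pumped into $|D\rangle$.

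(b) The envelope of the Rydberg spectra. Equations (\ref{balance}) and (\ref{MT}) already give $\Gamma_D\bar P\le|\nu|$ for any branching ratio. To reach the optimal constant we follow a concave function of $\langle Q\rangle$ along quantum trajectories \cite{Dalibard,Wiseman}. Define
\begin{equation*}
h(x)=\begin{cases}\arcsin\sqrt x,&0\le x\le\frac12,\\[2pt] \frac\pi4+x-\frac12,&\frac12\le x\le1.\end{cases}
\end{equation*}
This function is increasing and concave, with $h(0)=0$, $h(1)=(\pi+2)/4$ and
\begin{equation}
2\sqrt{x(1-x)}\,h'(x)\le1 .
\label{slope}
\end{equation}
To avoid the infinite slope at $x=0$, replace $h'$ by $\min(h',m)$ and let $m\to\infty$ at the end. The replacement preserves concavity and Eq.~(\ref{slope}).

The decay term of Eq.~(\ref{me}) can be written with any jump operators $\sqrt{\gamma_i}|\chi_i\rangle\langle r|$ whose normalized states $|\chi_i\rangle$ satisfy $\sum_i\gamma_i|\chi_i\rangle\langle\chi_i|=\sum_k\Gamma_k|g_k\rangle\langle g_k|$. The choice is free because the feedback does not use these jumps. Unravel the evolution into pure states of the atom and its surroundings, and let $x=\langle Q\rangle$ on a trajectory. The jump $L_\mu$ has rate $w_\mu=\langle L_\mu^\dagger L_\mu\rangle$ and sends $x$ to $x_\mu=\langle L_\mu^\dagger QL_\mu\rangle/w_\mu$. The decay $i$ has rate $w_i=\gamma_i\langle n\rangle$ and sends $x$ to $x_i=\langle\chi_i|Q|\chi_i\rangle$. Since $[L_\mu,Q]=0$ and $nQ=n$, the motion between jumps is
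\begin{equation*}
\dot x=u-\sum_\mu w_\mu(x_\mu-x)-\sum_iw_i(1-x).
\end{equation*}
Including the jumps, the expected rate of change of $h(x)$ is
\begin{align}
h'(x)u&+\sum_\mu w_\mu\big[h(x_\mu)-h(x)-h'(x)(x_\mu-x)\big]\nonumber\\
&+\sum_iw_i\big[h(1)-h(x)-h'(x)(1-x)\big]\nonumber\\
&-\sum_iw_i\big[h(1)-h(x_i)\big].
\label{gen}
\end{align}
The first term is at most $|\nu|$ by Eqs.~(\ref{MT}) and (\ref{slope}). The first two sums are nonpositive by concavity. An instantaneous measurement on the surroundings preserves the mean of $x$, so it cannot increase the mean of $h(x)$. Averaging over trajectories, integrating, and using $0\le h\le h(1)$, we obtain
\begin{equation}
\sum_i\gamma_i\big[h(1)-h(x_i)\big]\int_0^tP\,dt'\le|\nu|t+h(1).
\label{general}
\end{equation}
For $\Gamma_p=\Gamma_c$ choose $|\chi_i\rangle=|D\rangle,|B\rangle$ with $\gamma_i=\Gamma/2$, so that $x_i=0,1$. The mean number of photons emitted up to time $t$ then satisfies
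\begin{equation}
\Gamma\int_0^tP\,dt'\le\frac{8|\nu|t}{\pi+2}+2
\label{photons}
\end{equation}
for every initial state. Dividing by $t$ and letting $t\to\infty$ proves Eq.~(\ref{main}). No parameter of the surroundings appears, so the bound survives the limits of infinite interaction strength and infinite atom number.

For unequal branching, choose $|\chi_i\rangle=|g_p\rangle,|g_c\rangle$. Equation (\ref{general}) then gives $\Gamma_D\bar P\le C_\theta|\nu|$, where $C_\theta\to4/(\pi+2)$ in the weak-probe limit $\theta\to0$.

(c) Saturation with one control atom. The function $h$ suggests a strategy: let the dark state rotate freely until $x=\frac12$, then hold it there by a weak measurement until the measurement clicks. Weak measurements are used similarly in quantum search \cite{Mizel}, and Fang and Heunen \cite{Fang} hold the rotation angle near $\pi/4$ for amplitude amplification. We claim no novelty for that strategy or its cost. Our task is to realize it through the vdW shift alone, with the lasers on the probed atom unchanged. The control atom serves as a meter, as in interaction-enhanced imaging \cite{Gunter}.

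Take a lossless control atom with states $|r'\rangle$, $|g'\rangle$ and $|\pm\rangle=(|r'\rangle\pm|g'\rangle)/\sqrt2$. Let $\hat V=V|r'\rangle\langle r'|$ with $V=-\Lambda^2/|\delta|$, let $\mathcal H_S=E|-\rangle\langle-|$, and monitor the single jump operator $\sqrt\kappa|+\rangle\langle-|$. We call its jumps clicks. For a parameter $\beta>0$, fix $\zeta=E-i\kappa/2$ by
\begin{equation}
\Lambda^2\left(\frac1\zeta+\frac2V\right)=-\delta\cos2\theta+i\beta|\nu| .
\label{zeta}
\end{equation}
This gives $\kappa>0$ and, for a fixed sign of $\delta$, $\zeta\propto1/|\delta|$.

Until the first click or decay, the unnormalized state obeys $i\dot\psi=(H_f+W)\psi$, where
\begin{equation*}
H_f=\zeta|-\rangle\langle-|+Vn|r'\rangle\langle r'|,\qquad W=\mathcal H_1-\tfrac i2\Gamma n .
\end{equation*}
Split $\psi$ into a slow part $\psi_s$, in the span of $|D,+\rangle$ and $|B,+\rangle$, and the orthogonal fast part $\psi_f$. The operator $H_f$ vanishes on the slow space. On the fast space it equals $\zeta$ on $|D,-\rangle$ and $|B,-\rangle$, and
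\begin{equation*}
\begin{pmatrix}V/2&V/2\\V/2&V/2+\zeta\end{pmatrix}
\end{equation*}
on $|r,+\rangle,|r,-\rangle$. The eigenvalues of this block have nonpositive imaginary part. A real eigenvalue would require the eigenvector $|r,+\rangle$, which is impossible for $V\ne0$. The $(+,+)$ element of the inverse is $1/\zeta+2/V$.

Let $A$ be the fast block of $H_f+W$. Since $|\delta|H_f$ is a fixed matrix and $W$ is bounded, for small $\delta$ we have $\|e^{-iAt}\|\le Ce^{-t/(C|\delta|)}$ and $A^{-1}=H_f^{-1}+O(\delta^2)$. As $\|\psi\|\le1$, the fast part remains $O(\delta)$ if it starts so. The vector $\phi=\psi_s-W_{sf}A^{-1}\psi_f=\psi_s+O(\delta^2)$ satisfies the exact equation
\begin{equation*}
i\dot\phi=(W_{ss}-W_{sf}A^{-1}W_{fs})\psi_s .
\end{equation*}
Here $W_{sf}=\Lambda|B,+\rangle\langle r,+|$. By Eq.~(\ref{zeta}), the operator in parentheses is
\begin{equation*}
\delta\cos^2\theta+\nu(|D\rangle\langle B|+\mathrm{H.c.})-i\beta|\nu||B\rangle\langle B|+O(\delta^2).
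\end{equation*}
Set $\tau=|\nu|t$ and remove the common phase. On bounded intervals of $\tau$, up to errors $O(\delta)$, the state is $(a|D\rangle-i\,\mathrm{sgn}(\nu)\,b|B\rangle)|+\rangle$, with
\begin{equation}
\frac{da}{d\tau}=-b,\qquad\frac{db}{d\tau}=a-\beta b .
\label{ab}
\end{equation}
This branch has probability $a^2+b^2$ and carries the flux $2|\nu|ab$. A spontaneous decay before the click has probability at most $\Gamma\int\|\psi_f\|^2dt=O(\delta)$. Since $|u|\le|\nu|$, such branches contribute $O(\delta)$ to the integrated flux and to the mean duration in $\tau$.

Now run the following cycle, starting from $|D,+\rangle$. Use a small $\beta=\beta_0$ until $\tau=\pi/4$, and then $\beta=2$. Stop at the first click, or at $\tau=\tau_1$ if there is none. Place the control atom in $|g'\rangle$ with $E=\kappa=0$ for a time $t_0=(\Lambda|\delta|)^{-1/2}$, and then return it to $|+\rangle$. During the wait the probed atom is free. Because $t_0\to\infty$ and $|\delta|t_0\to0$, part (a) shows that it ends within $o(1)$ of $|D\rangle$, uniformly in its history. The wait contributes $o(1)$ both to the integrated flux and to the duration in $\tau$.

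Take the limits $\delta\to0$, $\beta_0\to0$ and $\tau_1\to\infty$ in this order. Equation (\ref{ab}) gives $(a,b)=(\cos\tau,\sin\tau)$ in the first stage and $a=b=e^{-(\tau-\pi/4)}/\sqrt2$ in the second. The mean integrated flux and the mean duration of a cycle tend to
\begin{equation*}
\int_0^\infty2ab\,d\tau=1,\qquad\int_0^\infty(a^2+b^2)\,d\tau=\frac\pi4+\frac12 .
\end{equation*}
These estimates hold conditionally on all earlier cycles, and for fixed parameters the cycle length is bounded above and below. By optional stopping, the long-time mean flux is therefore their ratio times $|\nu|$, up to the same relative errors. By Eq.~(\ref{balance}) this flux equals $\Gamma_D\bar P$. Together with part (b), we obtain for $\Gamma_p=\Gamma_c$
\begin{equation}
\lim_{\delta\to0}\ \sup_{\rm surroundings}\frac{\Gamma\bar P}{|\delta|}=\frac8{\pi+2}\,\frac{\lambda_p\lambda_c}{\lambda_p^2+\lambda_c^2}.
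\label{sharp}
\end{equation}
The choice $\lambda_p=\lambda_c$ also saturates the last inequality in Eq.~(\ref{main}).

(d) The Rydberg spectra for a weak probe. From now on the branching is arbitrary, the operators are time independent, and $L_\mu^{(1)}=0$. We assume that the generator $\mathcal L$ of the isolated surroundings has a unique stationary state $\sigma$. This is automatic for $N$ decaying two-level control atoms (cf.\ Ref.~\cite{Schirmer}). Indeed, the support of a stationary state is invariant under all lowering operators, so it contains their common ground state. Two distinct stationary states would yield two with orthogonal supports, which is impossible.

By part (a), the full stationary state at $\nu=0$ is unique. It can therefore be expanded in powers of $\lambda_p$ or of $\delta$. To first order in $\lambda_p$, write $\langle g_c|\rho|g_p\rangle=\lambda_pY$ and $\langle r|\rho|g_p\rangle=\lambda_pX$, where $X$ and $Y$ are operators on the surroundings. Equation (\ref{me}) gives $(\delta-K)(Y,X)^T=(0,\sigma)^T$, with
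\begin{equation}
K=\begin{pmatrix}i\mathcal L&\lambda_c\\\lambda_c&i\mathcal L+\Delta+\hat V-i\Gamma/2\end{pmatrix},
\label{K}
\end{equation}
and $\hat V$ acting by left multiplication. At $\lambda_p=0$ these coherences evolve with $e^{-i(K-\delta)t}$. They tend to zero by part (a) and positivity of $\rho$, so all eigenvalues of $K$ lie in the open lower half-plane.

Introduce the columns $e_c=(\sigma,0)^T$, $e_r=(0,\sigma)^T$ and the rows $f_c=(\mathrm{tr},0)$, $f_r=(0,\mathrm{tr})$. Define
\begin{equation*}
G(\delta)=f_r(\delta-K)^{-1}e_r,\qquad F(\delta)=f_c(\delta-K)^{-1}e_c .
\end{equation*}
The function $G=\tr X$ is proportional to the linear susceptibility, and the population balance of $|g_p\rangle$ gives $\Gamma_pP=-2\lambda_p^2\,\im G+O(\lambda_p^4)$. Since $\mathcal L\sigma=0$ and $\mathcal L$ preserves the trace, we have $Ke_c=\lambda_ce_r$ and $f_cK=\lambda_cf_r$. The identity $K(\delta-K)^{-1}K=\delta^2(\delta-K)^{-1}-\delta-K$ then yields
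\begin{equation}
\lambda_c^2\,G(\delta)=-\delta+\delta^2F(\delta).
\label{factor}
\end{equation}
With $S=-\im F/\pi$, the spectrum factorizes as
\begin{equation}
P=\frac{2\pi\lambda_p^2}{\Gamma_p\lambda_c^2}\,\delta^2S(\delta)+O(\lambda_p^4).
\label{spectrum}
\end{equation}
There are at most $2\cdot4^N$ poles, and for $N=1$ they are the four doublets of Ref.~\cite{Wu}. Equation (\ref{factor}) makes the destructive interference noted there explicit: the residue at each simple pole contains the square of its distance from the EIT center. It also shows that $G'(0)=-1/\lambda_c^2$, so the interactions do not alter the group delay at the center.

Positivity of $P$ implies $S\ge0$. The rational function $F$ is analytic in the closed upper half-plane, and $F=\delta^{-1}+\lambda_c^2\delta^{-3}+O(\delta^{-4})$ at infinity. Closing the contour shows that $S$ is a probability density with mean zero and variance $\lambda_c^2$. The normalized absorption $\mathcal A=-\im G/\pi=\delta^2S/\lambda_c^2$ thus obeys
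\begin{equation}
\int\mathcal A\,d\delta=1,\quad\int\frac{\mathcal A}{\delta}\,d\delta=0,\quad\int\frac{\mathcal A}{\delta^2}\,d\delta=\frac1{\lambda_c^2}.
\label{sum}
\end{equation}
The first relation is the familiar area rule. The last implies that at most a fraction $w^2/\lambda_c^2$ of the area lies in $|\delta|<w$, for any interaction.

(e) The narrowing of the window. We return to arbitrary $\lambda_p$ and expand in $\delta$. To first order, write $\langle B|\rho|D\rangle=\nu Y$ and $\langle r|\rho|D\rangle=\nu X$. Since $\langle Q\rangle$ is analytic, nonnegative and zero at $\delta=0$, it is $O(\delta^2)$. Hence
\begin{align}
i\mathcal LY+\Lambda X&=-\sigma,\label{row1}\\
\Lambda Y+(i\mathcal L+\Delta+\hat V-i\Gamma/2)X&=0 .\label{row2}
\end{align}
Thus $\tr X=-1/\Lambda$ and $\tr Y=F_\Lambda(0)$, where the subscript means that $\Lambda$ replaces $\lambda_c$ in $K$. Equation (\ref{balance}) gives
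\begin{equation}
P=\eta\,\frac{\Gamma\nu^2}{\Gamma_D\Lambda^2}+O(\delta^3),\qquad\eta=\frac{2\pi\Lambda^2S_\Lambda(0)}{\Gamma}.
\label{eta}
\end{equation}
Without interactions $\eta=1$, so the bottom of the window is narrowed by the factor $\sqrt\eta$.

Equations (\ref{row1}) and (\ref{row2}) involve only the total decay rate. We may therefore evaluate $\eta$ in an auxiliary model in which every decay ends in $|D\rangle$. Part (a) applies to it unchanged, and its population is $\eta\nu^2/\Lambda^2+O(\delta^3)$. Positivity of its density matrix gives, for the trace norm and any projector $\Pi$ on the surroundings,
\begin{equation}
\Lambda^2\|X\|^2\le\eta,\qquad\Lambda^2|\tr\Pi X|^2\le\eta\,\tr\Pi\sigma .
\label{CS}
\end{equation}
Taking $\Pi=1$ proves $\eta\ge1$: interactions never widen the bottom of the window.

Next let $\hat V=\sum_{j=1}^NV_jn_j$, with all $V_j$ of one sign and $|V_j|\ge V_0$. Let $\Pi$ project on the common ground state of the control atoms, and put $p_0=\tr\Pi\sigma>0$. Below, $C$ denotes constants that may depend on $\mathcal L$ but not on the $V_j$. Because $\mathcal L$ is invertible on traceless operators and $\Lambda\|X\|\ge1$, Eq.~(\ref{row1}) gives $\|Y-\sigma\,\tr Y\|\le C\|X\|$. Multiplying Eq.~(\ref{row2}) by $\Pi$, which annihilates $\hat V$, and taking the trace gives $p_0|\tr Y|\le C\|X\|$. Hence $\|Y\|\le C\|X\|$, and Eq.~(\ref{row2}) implies $\|(1-\Pi)X\|\le C\|X\|/V_0$. Inserting this and Eq.~(\ref{CS}) into $|\tr X|=1/\Lambda$, we find
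\begin{equation}
\eta\ge\left(\sqrt{p_0}+C/V_0\right)^{-2}.
\label{block}
\end{equation}
For mutually noninteracting control atoms, each driven resonantly with strength $\lambda_c$ and decaying at rate $\Gamma$, one has $p_0=[(q+4)/(q+8)]^N$ with $q=\Gamma^2/\lambda_c^2$. In the blockade limit $V_0\to\infty$ at fixed $N$, the lower bound on $\eta$ grows exponentially with $N$ and tends to $2^N$ for small $q$. Thus no parabola can replace Eq.~(\ref{main}) uniformly in $N$, even without feedback.

For the two atoms of Ref.~\cite{Wu}, $\eta$ has a closed form. Let
\begin{equation*}
G_0(z)=\frac{z}{z(z-\Delta+i\Gamma/2)-\lambda_c^2}
\end{equation*}
be the free response. At $\hat V=0$ the lower right block of $(\delta-K)^{-1}$ is $\mathcal R=G_0(\delta-i\mathcal L)$. It satisfies $\mathcal R\sigma=G_0(\delta)\sigma$ and $\mathrm{tr}\circ\mathcal R=G_0(\delta)\,\mathrm{tr}$. The Dyson equation therefore gives the full weak-probe line shape,
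\begin{equation}
G=G_0+G_0^2\,T,\qquad T=\tr\big[(1-\hat V\mathcal R)^{-1}\hat V\sigma\big].
\label{T}
\end{equation}
Comparison with Eq.~(\ref{factor}) shows that $\eta=1-2\,\im T(0)/\Gamma$ for a weak probe.

Take $\Delta=0$ and one resonant control atom with strength $\lambda_c$ and decay rate $\Gamma$. Use units $\lambda_c=1$ and write $\hat V=v|r'\rangle\langle r'|$. In the standard Bloch components for the basis $(r',g')$, the state $\sigma$ is $(0,4\Gamma,-q)/(q+8)$. On traceless operators, $\mathcal L$ multiplies the first component by $-\Gamma/2$ and acts on the other two as
\begin{equation*}
\mathcal B=\begin{pmatrix}-\Gamma/2&-2\\2&-\Gamma\end{pmatrix}.
\end{equation*}
At $\delta=0$ we have $\mathcal R=i\varphi(\mathcal L)$, with $\varphi(\ell)=\ell/(\ell^2-\Gamma\ell/2+1)$. Here $\varphi(0)=0$ and $\varphi(-\Gamma/2)=-\Gamma/(q+2)$. The Cayley--Hamilton theorem gives
\begin{equation*}
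\varphi(\mathcal B)=-\frac{4\Gamma(q+8)+2(q+6)\mathcal B}{Z},\quad Z=3q^2+40q+36 .
\end{equation*}
The range of $\hat V$ is spanned by $|r'\rangle\langle r'|$ and $|r'\rangle\langle g'|$. In this basis $\hat V\sigma=v(4,-2i\Gamma)^T/(q+8)$, and
\begin{equation*}
\hat V\mathcal R=\frac{2v}Z\begin{pmatrix}-i\Gamma(q+2)&q+6\\5q+6&-i\Gamma\dfrac{3q^2+36q+44}{2(q+2)}\end{pmatrix}.
\end{equation*}
Set $Z_1=q^2+14q+16$ and $Z_2=(5q^2+44q+52)/(q+2)$. Inverting the $2\times2$ matrix in Eq.~(\ref{T}) yields
\begin{equation*}
T(0)=\frac{4v}{q+8}\,\frac{Z+2iv\Gamma Z_1/(q+2)}{Z-2(q+2)v^2+iv\Gamma Z_2},
\end{equation*}
and hence
\begin{equation}
\eta=1+\frac{8v^2}{q+8}\,\frac{(3q+10)Z+4Z_1v^2}{[Z-2(q+2)v^2]^2+qv^2Z_2^2}.
\label{two}
\end{equation}

For $q\to0$, the blockade limit is $\eta=5$, but at $|v|=3$ there is a resonance with $\eta\simeq18/(13q)$. Its origin is visible in the dressed states. The symmetric pair energies solve $\mathcal E^3-v\mathcal E^2-4\mathcal E+2v=0$. At $v=\pm3$ one of them equals the dressed energy $\pm1$ of the control atom, so an absorption line crosses the EIT center. The zero survives because of the factor $\delta^2$ in Eq.~(\ref{spectrum}), while the window around it shrinks.

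The resonance lies in the parameter range of Ref.~\cite{Wu}, where $(\lambda_c,\lambda_p,\Gamma)/2\pi\approx(0.4,0.02,0.1)$~MHz. At $|V|/2\pi=1.2$~MHz, a strength accessible with two trapped atoms \cite{Beguin}, Eq.~(\ref{two}) gives $\eta\approx23$ for $\Gamma=\lambda_c/4$. The bottom of the window is then almost five times narrower than for a free atom. For the same parameters, Eq.~(\ref{main}) reads $\bar P\le0.078\,|\delta|/\Gamma$ for any array. Testing Eq.~(\ref{block}) with many independent control atoms calls for strong interspecies and weak intraspecies interactions \cite{Beterov}. The protocol of part (c) is an idealized construction that establishes optimality.

Like the effective model of Ref.~\cite{Wu}, Eq.~(\ref{me}) omits scattering from the eliminated intermediate level and dephasing of the ground states. If such processes add a generator $\mathcal L'$ on the probed atom, Eq.~(\ref{balance}) gains the term $\langle\mathcal L'^\dagger Q\rangle$. In operator norm we then have $\Gamma_D\bar P\le|\nu|+\|\mathcal L'^\dagger Q\|$. This adds a floor to the bound, and the floor is again independent of the interactions and the atom number.

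In conclusion, the unshifted EIT center of two interacting Rydberg atoms is the tip of a V-shaped envelope that bounds the spectrum of every array. For equal branching we have determined the optimal slope of this envelope. Beneath it, the interactions leave the group delay and three spectral moments fixed, and they can only sharpen the bottom of the window. For unequal branching at finite probe strength, parts (b) and (c) place the optimal constant in $\Gamma_D\bar P\le C|\nu|$ between $4/(\pi+2)$ and $1$, and its exact value remains open.

\end{document}
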